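# Stable Roommates with Ties and Incomplete Lists: An Approximation Scheme and Matching Hardness for Tree-cut Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bredereck, Heeger, Knop, and Niedermeier showed that finding a maximum stable matching with ties and incomplete lists is W[1]-hard for the tree-cut width $k$ of the acceptability graph, and they gave a fixed-parameter $\frac12$-approximation. We give a $(1-\varepsilon)$-approximation in $2^{O(k^2)}\varepsilon^{-O(k)}n^{O(1)}$ time. It needs no decomposition as input and extends to weighted objectives.

Both exponential factors are matched by reductions. An exact algorithm running in $f(k)n^{o(k)}$ time exists if and only if one exists for Clique. The existence of a stable matching can be decided in $2^{o(k^2)}n^{O(1)}$ time, given a decomposition, if and only if binary $q\times q$ crosswords can be filled in $2^{o(q^2)}$ time.

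We also answer two questions of Bredereck et al. There is no $2^{O(k)}n^{O(1)}$-time algorithm unless FPT = W[1], and there is a polynomial kernel for the feedback edge number.

## 1 Introduction

In Stable Roommates, agents have to be paired so that no two of them would rather be with each other than with their partners. For strict preferences this can be decided in polynomial time [10], but with ties it is NP-hard [17]. When agents rank only some of the others, one can exploit the structure of the *acceptability graph*, whose edges are the possible pairs. We study Stable Roommates with Ties and Incomplete Lists (SRTI) in the following form.

> **Max-SRTI**
> *Input:* An acceptability graph and preferences, possibly with ties.
> *Task:* Find a largest stable matching or report that there is no stable matching.

**SRTI-Existence** asks for any stable matching and **Perfect-SRTI** for a perfect one. **Perfect-SMTI** and **Max-SMTI** are the bipartite cases. The difficulty of these problems turns out to be tied to the following one, for which exhaustive search takes $2^{O(q^2)}$ time.

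> **Crossword**
> *Input:* Sets $R_1,\dots,R_q,C_1,\dots,C_q\subseteq\{0,1\}^q$. We call $q$ the *order*.
> *Task:* Decide whether some $q\times q$ matrix has its $i$-th row in $R_i$ and its $i$-th column in $C_i$ for all $i$.

**Related Work.** For the parameter treewidth, Max-SRTI is in XP [1] and W[1]-hard [9]. The work closest to ours is that of Bredereck et al. [4], whose arXiv version we refer to throughout. For tree-cut width $k$, they show that Max-SRTI is W[1]-hard. They also give FPT-algorithms for SRTI-Existence, Perfect-SRTI, and Max-SMTI, and deduce a $\frac12$-approximation for Max-SRTI.

Max-SRTI was later shown to be fixed-parameter tractable for the more restrictive parameters edge-cut width [3] and slim tree-cut width [8]. For Max-SMTI, there is an approximation scheme parameterized by the number of agents with ties [5] and a single-exponential exact algorithm [15].

One point of [4] needs correction. The running time stated there for SRTI-Existence, Perfect-SRTI, and the approximation is $2^{O(k\log k)}n^{O(1)}$. The lemma on heavy children behind this bound assumes that all but $k$ of the edges leaving heavy children end in the bag of their parent. This overlooks edges between two heavy children, of which there can be $\Theta(k^2)$. Enumerating their states costs $2^{O(k^2)}$. Corollary 7 and Theorem 17 show what a proof of the smaller bound would entail.

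**Our Contributions.** Our main result (Theorem 15) is an approximation scheme for tree-cut width. Besides Max-SRTI, it covers maximum-weight and minimum-cost stable matchings, the number of unmatched agents, and the number of blocking pairs.

| | Bredereck et al. [4] | This paper |
|---|---|---|
| Max-SRTI, approximate | factor $\frac12$ | factor $1-\varepsilon$ in $2^{O(k^2)}\varepsilon^{-O(k)}n^{O(1)}$ time (Cor. 16) |
| Max-SRTI, exact | W[1]-hard, with width $K^2$ for cliques of size $K$ | $2^{O(k^2)}n^{O(k)}$ time; exponent $o(k)$ iff Clique allows it (Cor. 16, Thm. 18) |
| Existence, Perfect | FPT; $2^{O(k)}$ open | no $2^{O(k)}$ unless FPT = W[1] (Cor. 7); equivalent to Crossword (Thm. 17) |
| Kernel for feedback edge number $f$ | open | $O(f^2)$ agents; $O(f)$ for Existence and Perfect (Thm. 19) |

A refutation of the Exponential-Time Hypothesis has recently been announced [16]. We do not use that hypothesis, and we express optimality through reductions in both directions.

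## 2 Preliminaries

Let $G=(V,E)$ be a simple graph with $n$ vertices. For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$, and let $N(S)$ be the set of their other endpoints. Logarithms are binary. Clique asks whether a graph with $N$ vertices has a clique of size $K$. It is W[1]-complete for the parameter $K$.

### 2.1 Profiles and Preferences

Each agent $v$ gives each incident edge $e$ a positive integer rank $\mathrm{rk}_v(e)$. Smaller ranks are better, and equal ranks form a tie. In preference lists we write $\succ$ and $\sim$.

For a matching $M$, let $M(v)$ be the edge of $M$ at $v$, or $\bot$ if there is none. We set $\mathrm{rk}_v(\bot)=\infty$. Agent $v$ *desires* $e$ if $\mathrm{rk}_v(e)<\mathrm{rk}_v(M(v))$. An edge *blocks* $M$ if both endpoints desire it, and $M$ is *stable* if no edge blocks it.

### 2.2 Structural Graph Parameters

The *feedback edge number* is the least number of edges whose deletion leaves a forest.

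A *tree-cut decomposition* [18] is a rooted tree $T$ with a partition of $V$ into possibly empty bags $X_t$, one for each node $t$. Let $Y_t$ be the union of the bags in the subtree rooted at $t$. The *adhesion* of $t$ is $|\delta(Y_t)|$.

To obtain the *torso-size* of $t$, shrink the union of the bags of each component of $T-t$ to one vertex, keeping parallel edges. Then exhaustively suppress vertices outside $X_t$ of degree at most two, and count the remaining vertices. The *width* is the largest adhesion or torso-size. The *tree-cut width* $\mathrm{tcw}(G)$ is the least width of a decomposition. It does not increase when passing to a subgraph.

A child $c$ of $t$ is *light* if $|\delta(Y_c)|\le2$ and $N(Y_c)\subseteq X_t$, and *heavy* otherwise.

**Lemma 1** (Ganian, Kim, and Szeider [7]). *A tree-cut decomposition of width $k$ can be transformed in polynomial time into one of width at most $k$ in which every node has at most $2k+1$ heavy children.*

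## 3 Hardness of Perfect-SMTI and SRTI-Existence for the Parameter Tree-cut Width

The tree-cut width can be as small as the square root of the treewidth [11], because many edges may run between the children of one node. We use these edges to encode the cells of a crossword.

### 3.1 The Gadgets

We begin with a standard device that also appears in [4]. To *force* an agent $v$, add agents $v'$ and $v''$ with lists $v':v''\succ v$ and $v'':v\succ v'$, and append $v'\succ v''$ to the list of $v$.

**Lemma 2.** *After forcing a set $Z$ of agents, the stable matchings are exactly the sets $M\cup\{\{v',v''\}:v\in Z\}$, where $M$ is a stable matching of the old instance that matches all of $Z$.*

*Proof.* If $v$ is matched to $v'$, then $\{v',v''\}$ blocks. If $v$ is matched to $v''$, then $\{v,v'\}$ blocks. Otherwise $\{v',v''\}$ blocks unless it is in the matching. If it is in the matching, then the triangle contains a blocking edge exactly when $v$ is unmatched. ∎

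A *clause gadget* attached to agents $y_1,\dots,y_s$ is a complete bipartite graph on new agents $o_1,\dots,o_s$ and $g_1,\dots,g_s$, together with the edges $\{o_i,y_i\}$. Each $g_j$ ties all its neighbors, and
$$o_i:\ g_1\sim\dots\sim g_{s-1}\succ y_i\succ g_s .$$
A matching that covers all $g_j$ matches all $o_i$ inside the gadget. The only edge at the gadget that can then block is $\{o_i,y_i\}$, where $o_i$ is the partner of $g_s$. Since any $o_i$ can take this role, we get the following.

**Observation 3.** *The gadget can be matched so that all $g_j$ are covered and no edge at the gadget blocks if and only if some $y_i$ does not desire $\{o_i,y_i\}$.*

For a CNF formula $\varphi$, define an instance $I(\varphi)$ as follows. Each variable $z$ gets literal agents $z,\bar z$ and agents $a_z,b_z$, which accept and tie exactly $z$ and $\bar z$. Each clause gets a clause gadget attached to its literal agents. The agents $z$ and $\bar z$ rank $a_z$ first, their neighbors in clause gadgets second, and $b_z$ last. Let $I^+(\varphi)$ arise by forcing all agents.

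**Lemma 4.** *The instance $I(\varphi)$ is bipartite, and it has a perfect stable matching if and only if $\varphi$ is satisfiable. The instance $I^+(\varphi)$ has a stable matching if and only if $\varphi$ is satisfiable, and all its stable matchings are perfect.*

*Proof.* The literal agents and the agents $g_j$ form one side of a bipartition. A perfect matching pairs one literal of $z$ with $a_z$ and the other with $b_z$. Call the former true. No edge at $a_z$ or $b_z$ blocks, and a literal desires its edges to clause gadgets exactly when it is false. Now apply Observation 3 and Lemma 2. ∎

### 3.2 The Reduction

A *$q$-network* is a system of at most $q$ constraints on Boolean variables, given by truth tables. Each constraint has at most $q$ variables, and each variable occurs in at most two constraints.

**Lemma 5.** *Satisfiability of a $q$-network reduces in $2^{O(q)}$ time to Crossword of order $2q$.*

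*Proof.* Greedily color the variables with $2q$ colors so that the variables of each constraint have different colors. In row $i$, the entry in column $c$ stands for the variable of color $c$ in constraint $i$, if there is one. Row $i$ admits the words that satisfy constraint $i$, and surplus rows admit all words. Column $c$ admits the words in which any two entries standing for the same variable agree. ∎

**Theorem 6.** *Crossword of order $q$ reduces in $2^{O(q)}$ time to each of Perfect-SMTI, Perfect-SRTI, and SRTI-Existence. The reduction also outputs a tree-cut decomposition of width at most $42q+2$.*

*Proof.* For each row and each column, list the $r\le2^q$ words it does not admit, and create *layers* $0,\dots,r$ with $q$ fresh variables each. The layers contain the following clauses.

- Layer $i\ge1$ has $2q$ binary clauses equating its variables with those of layer $i-1$, and one clause excluding the $i$-th listed word.
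- Layer $0$ of column $j$ has $2q$ binary clauses equating, for each $i$, its $i$-th variable with the $j$-th variable of layer $0$ of row $i$.

The resulting formula $\varphi$ is satisfiable if and only if the crossword can be filled. We output $I(\varphi)$ or $I^+(\varphi)$.

The decomposition has an empty root bag with $2q$ paths attached, one for each row and column. The nodes of a path are its layers in increasing order. The bag of a layer contains the agents of its variables and clauses, including forcing agents. These are at most $3(4q+8q+2q)=42q$ agents. Every adhesion is at most $2q$. The torso-size is at most $2q$ at the root and at most $42q+2$ elsewhere. ∎

**Corollary 7.** *Consider any of the three problems of Theorem 6, with a tree-cut decomposition of width $k$ given.*

1. *It has no $2^{O(k)}n^{O(1)}$-time algorithm unless FPT = W[1].*
2. *A $2^{O(k\log k)}n^{O(1)}$-time algorithm would solve 3-SAT with $m$ clauses in $2^{O(\sqrt m\log m)}$ time. Whenever $K^2\ge\log N$, it would also solve Clique in $2^{O(L^{2/3}\log L)}$ time, where $L=K\log N$.*

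*Proof.* By Lemma 5 and Theorem 6, the two algorithms would decide $q$-networks in $2^{O(q)}$ and $2^{O(q\log q)}$ time, respectively.

Consider a constraint satisfaction problem with $a$ unknowns, each an $\ell$-bit string, and one constraint for each pair of unknowns. Give each constraint its own copy of the bits of its two unknowns. For each of the $\ell$ bit positions, add a single constraint saying that, for every unknown, all copies agree in this position. The result is an $(a^2+2\ell)$-network.

For (1), encode Clique with $a=K$ and $\ell=\lceil\log N\rceil$. This gives a $2^{O(K^2)}N^{O(1)}$-time algorithm.

For Clique in (2), split the $K$ sought vertices evenly into $a=\lceil L^{1/3}\rceil$ groups, each forming one unknown. Then $\ell=O(L/a+\log N)=O(L^{2/3})$.

For 3-SAT, first ensure by the standard linear-size transformation that each variable occurs at most three times. Use one Boolean variable per occurrence. Split both the clauses and the original variables into $O(\sqrt m)$ groups of size $O(\sqrt m)$. One constraint per clause group checks its clauses, and one constraint per variable group checks consistency of the occurrences. This is an $O(\sqrt m)$-network. ∎

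## 4 Hardness of Max-SRTI for the Parameter Tree-cut Width

The reduction in [4] has an agent in the root bag for each pair of clique vertices. We use only two such agents per clique vertex and test adjacency by counting unmatched agents.

### 4.1 The Gadgets

A *penalty gadget* attached to $y_1$ and $y_2$ contains a path on new agents $p',p,r,r'$, in this order, and a clause gadget attached to $y_1,y_2,p$ in which $g_1,g_2,g_3$ are forced. The remaining lists are $p:r\succ o_3\succ p'$ and $r:p\sim r'$. The gadget has 16 agents and two outgoing edges. It is *active* if both $y_1$ and $y_2$ desire these edges.

**Lemma 8.** *No stable matching uses an outgoing edge of a penalty gadget. Given the partners of $y_1$ and $y_2$, the gadget can be matched without a blocking edge at any of its agents. The least number of unmatched agents in the gadget is then two if it is active and zero otherwise.*

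*Proof.* The first statement holds because the $g_j$ are forced. If the gadget is inactive, use $\{p,p'\}$ and $\{r,r'\}$ and apply Observation 3. If it is active, then $p$ must not desire its edge to $o_3$. Hence $p$ is matched to $r$, which leaves $p'$ and $r'$ unmatched and creates no blocking edge. ∎

Let the Clique instance have vertex set $\{1,\dots,N\}$. For $i=1,\dots,K$, the *vertex-selection gadget* has agents $x_i$ and $\bar x_i$, joined by a path $x_i,s_{i,a},\bar s_{i,a},\bar x_i$ for each vertex $a$. The two inner agents of each path tie their neighbors. Agent $x_i$ gives path $a$ rank $2a$, and $\bar x_i$ gives it rank $2(N+1-a)$. Once all edges are in place, we force $x_i$ and all inner agents.

In a stable matching, $x_i$ and $\bar x_i$ are therefore matched into the same path $a_i$. Every choice of $a_i$ is possible without a blocking edge on the paths. Moreover:

- an edge of rank $2a-1$ at $x_i$ is desired exactly when $a_i\ge a$, for $1\le a\le N+1$;
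- an edge of rank $2(N+1-a)-1$ at $\bar x_i$ is desired exactly when $a_i\le a$, for $0\le a\le N$.

So we can attach a penalty gadget that is active exactly when two prescribed inequalities of these forms hold.

### 4.2 The Reduction

**Theorem 9.** *Clique reduces in polynomial time to Max-SRTI on graphs of tree-cut width at most $\max\{2K,17\}$.*

*Proof.* Consider all quadruples $(i,j,a,a')$ with $i<j$ such that $a$ and $a'$ are equal or non-adjacent. Let $\theta$ be their number. For each quadruple, add six penalty gadgets:

- four that combine one of $a_i\le a-1$ and $a_i\ge a+1$ with one of $a_j\le a'-1$ and $a_j\ge a'+1$;
- one for $a_i\ge a$ and $a_i\le a$;
- one for $a_j\ge a'$ and $a_j\le a'$.

If $(a_i,a_j)=(a,a')$, then exactly two of the six are active. Otherwise exactly one is. By Lemma 8, some stable matching leaves at most $2\theta$ agents unmatched if and only if some choice of $a_1,\dots,a_K$ is a clique of size $K$.

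Take a star decomposition with root bag $\{x_i,\bar x_i:1\le i\le K\}$ and one leaf for each component of the remaining graph. Each component has at most 16 agents and two outgoing edges. All leaves are suppressed in the torso of the root, so the width is at most $\max\{2K,17\}$. ∎

## 5 An Approximation Scheme for the Parameter Tree-cut Width

We treat a more general problem.

> **Weighted-SRTI**
> *Input:* An SRTI instance, costs $w_v(e)\in\mathbb Z\cup\{\infty\}$ for all $v\in V$ and $e\in\delta(v)\cup\{\bot\}$, and penalties $\pi(e)\in\mathbb Z_{\ge0}\cup\{\infty\}$ for all $e\in E$. The finite values among these are all nonnegative or all nonpositive.
> *Task:* Find a matching $M$ minimizing $\sum_v w_v(M(v))+\sum_{e\text{ blocks }M}\pi(e)$.

Numbers are encoded in binary, $|I|$ is the input length, and $\mathrm{OPT}$ is the optimal cost. Setting $\pi\equiv\infty$ enforces stability. If in addition $w_v(\bot)=0$ and $w_v(e)=-1$ for all edges $e$, we obtain Max-SRTI.

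### 5.1 High-level Idea

As in [4], we record for each non-matching edge which endpoint is responsible for it not blocking.

A *labeling* of $S\subseteq V$ gives each edge $e$ with an endpoint in $S$ a label $\lambda(e)\in e\cup\{\parallel\}$, where $\parallel$ means "matched". The *charge* of $v\in S$ is $\infty$ if two edges at $v$ have label $\parallel$. Otherwise, let $e_v$ be the edge at $v$ with this label, or $\bot$ if there is none. The charge is then
$$w_v(e_v)+\sum\{\pi(e):\lambda(e)=v,\ \mathrm{rk}_v(e)<\mathrm{rk}_v(e_v)\}.$$
The *cost* of the labeling is the sum of the charges in $S$.

**Observation 10.** *A labeling of $V$ of finite cost yields a matching of at most that cost, and the least cost of a labeling of $V$ is $\mathrm{OPT}$.*

Indeed, a blocking edge is charged whichever endpoint labels it. Any other non-matching edge can be labeled by an endpoint that does not desire it.

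**DP Tables.** For an assignment $h$ of labels to $\delta(S)$, let $\tau_S[h]$ be the least cost of a labeling of $S$ extending $h$. An *$\alpha$-table* for $S$ stores for each $h$ such a labeling, of cost
$$\tilde\tau_S[h]\le\tau_S[h]+\alpha|\tau_S[h]|.$$
All finite charges have the same sign. Hence using stored labelings on several disjoint sets still loses only an $\alpha$-fraction of the total.

**Induction Step.** A *flower* is a disjoint union of a nonempty *center* $Q$ and any number of *petals* $C$, each with $1\le|\delta(C)|\le2$ and $N(C)\subseteq Q$. The induction step computes a table for a flower from tables for its petals.

The total cost of the petals between two center agents is monotone in the ranks of those agents' partners. We use this monotonicity to eliminate the center agents one at a time. In Section 5.3, we decompose the graph into flowers that are nested only logarithmically deep. Controlling rounding errors through logarithmic depth is an idea familiar from Lampis [14].

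### 5.2 Details of the Induction Step

Monotone binary constraints are often handled through 2-SAT [2, 6], as is done in [4]. Branching that reduces the number of ordered variables is used in [13]. We need the following statement for sums of costs.

**Lemma 11.** *Consider $b$ variables with finite, linearly ordered domains, and functions $f_1,\dots,f_m$ with values in $\mathbb Q\cup\{\infty\}$, given by tables. Each function has one or two variables as arguments. Those with two are monotone in each argument, in either direction.*

*Let $\Lambda\subseteq\mathbb Q$ be finite. Call $(\ell_1,\dots,\ell_m)$ a* budget *if all its subset sums lie in $\Lambda$ and some assignment $u$ satisfies $f_i(u)\le\ell_i$ for all $i$.*

*If a budget exists, then in time $(2m|\Lambda|^2)^b$ times a polynomial in the input size one can find an assignment $u'$ with $\sum_if_i(u')\le\sum_i\ell_i$ for every budget.*

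*Proof.* We use induction on $b$, the case $b=0$ being trivial. Pick a variable $x$, and let $U$ be the set of indices of the functions whose only argument is $x$. Branch over all $c\in\Lambda$. Let $D$ be the set of values $a$ of $x$ with $\sum_{i\in U}f_i(a)\le c$, and discard the branch if $D$ is empty. Delete the functions in $U$, and branch further as follows.

- In one branch, substitute $x:=\max D$.
- For each $\ell\in\Lambda$ and each two-argument function $f_j(x,y)$ that is nondecreasing in $x$, substitute $x:=g(y)$, where
$$g(a')=\max\{a\in D:f_j(a,a')\le\ell\}.$$
Delete the values $a'$ of $y$ for which this set is empty.

The map $g$ is monotone, since $f_j$ is monotone in $y$. So a function of $x$ and a third variable $z$ becomes a function of $y$ and $z$ that is monotone in each argument. A function of $x$ and $y$ becomes a function of $y$ alone. Solve each branch recursively, extend the result to $x$, and return the best assignment found. There are at most $|\Lambda|(m|\Lambda|+1)$ branches.

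For correctness, let $u$ witness a budget, and take $c=\sum_{i\in U}\ell_i$. Then $u_x\in D$. For every two-argument function $f_j(x,y)$ that is nondecreasing in $x$, let $a_j\ge u_x$ be the largest $a\in D$ with $f_j(a,u_y)\le\ell_j$. Raise $u_x$ to the least of these $a_j$, or to $\max D$ if there is no such function.

All functions outside $U$ still respect their bounds, as the remaining ones are nonincreasing in $x$ or independent of it. The new value of $x$ is the one substituted in one of the branches. In that branch $(\ell_i)_{i\notin U}$ is a budget. By induction, the branch returns an assignment costing at most $\sum_{i\notin U}\ell_i$ on these functions. Its value of $x$ lies in $D$, so the functions in $U$ add at most $c$. ∎

**Lemma 12.** *Let $S$ be a flower with center $Q$, where $|Q|\le k$ and $k\ge2$. Suppose that $\alpha$-tables for its petals are given, with $\alpha\le1$. For any $h$ and any $\eta\in(0,1]$, the entry at $h$ of an $(\alpha+2\eta)$-table for $S$ can be computed in $(k\log n/\eta)^{O(k)}|I|^{O(1)}$ time.*

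*Proof.* We may assume that $\tau:=\tau_S[h]$ is finite. Let $\sigma$ be the least cost of a labeling of $S$ that extends $h$ and uses a stored labeling on every petal. Then $\tau\le\sigma\le\tau+\alpha|\tau|$ and $|\sigma|\le2|\tau|$. It therefore suffices to achieve cost at most $\sigma+\eta|\sigma|$.

**Pieces and ports.** The *pieces* are the petals, the edges inside $Q$, the edges of $\delta(S)$, and one symbol $\bot_x$ for each $x\in Q$. Let $\nu$ be their number.

A *port* is a pair $p=(x,e)$ with $x\in Q$ and $e\in\delta(x)\cup\{\bot\}$. Its *owner* is $x$ and its rank is $\mathrm{rk}(p)=\mathrm{rk}_x(e)$. Each port belongs to one piece in the natural way. A piece with only one port receives a dummy port with the same owner and rank $\infty$. We write $\bar p$ for the other port of the piece of $p$.

A *selection* $\mu$ chooses one port $\mu_x$ of each owner $x$. A port $p$ of $x$ then has *state* $\parallel$ if $p=\mu_x$, state $1$ if $\mathrm{rk}(p)<\mathrm{rk}(\mu_x)$, and state $0$ otherwise.

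Let $c_p(s,s')$ be the cost of the piece of $p$ when $p$ has state $s$ and $\bar p$ has state $s'$, defined as follows. Consider all ways to label the edges of its ports that agree with $h$ and use $\parallel$ exactly at the ports in state $\parallel$. Take the minimum, over these, of the sum of

- the stored cost for these labels, if the piece is a petal;
- $w_x(e)$ for each of its ports $(x,e)$ in state $\parallel$;
- $\pi(e)$ for each of its ports $(x,e)$ in state $1$ whose edge has label $x$.

An empty minimum is $\infty$. A dummy port makes the cost $\infty$ in state $\parallel$ and is otherwise ignored.

Let $c(\mu)$ be the total cost of all pieces under $\mu$. By construction, $\min_\mu c(\mu)=\sigma$, and a selection of finite cost yields a labeling of that cost. Changing a state from $0$ to $1$ never lowers the cost of a piece.

**Clipping.** By trying polynomially many powers of two, we may assume that we know an integer $B$ with $|\sigma|\le B\le2|\sigma|$, or $B=1$ if $\sigma=0$. Put $H=(\nu+2)B$. For each piece cost $c$, define
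$$\hat c=\begin{cases}H&\text{if }c>B,\\ \max\{c,-B\}&\text{otherwise.}\end{cases}$$
This preserves monotonicity. It does not change the piece costs under an optimal selection, since these have the same sign and sum to $\sigma$. We write $\hat c(\mu)$ for the total clipped cost.

**Patterns.** Number the pieces in binary. A *pattern* partitions $Q$ into pairs and singletons, which we call *blocks*. For each singleton $x$ it also specifies an agent $y_x\in Q$, a state $\beta_x\in\{0,1\}$, a bit position, and a bit value. If two distinct singletons $x,y$ satisfy $y_x=y$ and $y_y=x$, then they must specify the same position and different values. There are $(k\log n)^{O(k)}$ patterns, and we try them all.

A port $p$ of a singleton $x$ is a *candidate* if $\bar p$ is owned by $y_x$ and the number of its piece has the specified value at the specified position. The candidates of a pair $\{x,y\}$ are the pieces with one port owned by $x$ and the other by $y$. By the condition on patterns, no piece is available to two different blocks.

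**The functions.** For each $x\in Q$, introduce a variable $u_x$ ranging over the ranks of the ports of $x$. For a port $p$ of $x$, let $d_p(u)=1$ if $\mathrm{rk}(p)<u_x$, and $d_p(u)=0$ otherwise. We define three kinds of functions.

- For each unordered pair of owners $x,y$, including $x=y$, let $A_{xy}(u)$ be the sum of $\hat c_p(d_p(u),d_{\bar p}(u))$ over the pieces with these owners. Each piece is counted once.
- For each singleton block $x$, let
$$R_x(u)=\min\{\hat c_p(\parallel,\beta_x)-\hat c_p(0,\beta_x):\ p\text{ is a candidate of }x,\ \mathrm{rk}(p)\le u_x,\ d_{\bar p}(u)=\beta_x\}.$$
- For each pair block $\{x,y\}$, let $R_{xy}(u)$ be the minimum of $\hat c_p(\parallel,\parallel)-\hat c_p(0,0)$ over its candidate pieces with $\mathrm{rk}(p)\le u_x$ and $\mathrm{rk}(\bar p)\le u_y$. Here $p$ is the port owned by $x$.

There are $m\le2k^2$ functions, and we call their sum $\Phi$. They satisfy the hypothesis of Lemma 11. The functions $A_{xy}$ are nondecreasing. In each other function with two arguments, raising a given argument always enlarges or always shrinks the set over which we minimize.

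*Claim A. If $\Phi(u)<\infty$, then the minimizers in the functions $R$ form a selection $\mu$ with $\hat c(\mu)\le\Phi(u)$.*

Different blocks choose different pieces, and $\mathrm{rk}(\mu_x)\le u_x$ for all $x$. So the state of an unselected port $p$ is at most $d_p(u)$. A piece without a selected port therefore costs at most its term in the functions $A$. A piece chosen by a singleton $x$ through $p$ costs at most
$$\hat c_p(\parallel,\beta_x)=R_x(u)+\hat c_p(0,\beta_x)\le R_x(u)+\hat c_p(d_p(u),d_{\bar p}(u)).$$
A piece chosen by a pair costs $R_{xy}(u)+\hat c_p(0,0)$, and the last summand is again at most its term in $A_{xy}$. Summing over all pieces proves the claim.

Now put $J=\lceil2m/\eta\rceil$, $\gamma=B/J$, and
$$\Lambda=\{iH+j\gamma:\ i,j\in\mathbb Z,\ |i|\le k,\ |j|\le(k+1)J+m\}.$$
This set has $(k/\eta)^{O(1)}$ elements.

*Claim B. For some pattern, there is a budget with sum at most $\sigma+\eta B/2$.*

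Let $\mu^*$ be an optimal selection, and put $u^*_x=\mathrm{rk}(\mu^*_x)$. Take as pairs the owners of the pieces with both ports selected. For each singleton $x$, let $y_x$ and $\beta_x$ be the owner and state of the other port of the piece it selects. Distinct singletons select distinct pieces, so the bits can be chosen such that we get a pattern in which all choices of $\mu^*$ are candidates.

For the $i$-th function, let $a_i$ be its value at $u^*$ if it is of type $A$. If it is of type $R$, let $a_i$ be the difference belonging to the choice of $\mu^*$. Then $f_i(u^*)\le a_i$.

The numbers $a_i$ are sums of two kinds of terms. Each piece cost under $\mu^*$ occurs once, and these costs have total absolute value at most $B$. In addition, there are at most $k$ terms of the form $\hat c_p(0,\beta)$, each occurring once with each sign. Each of these equals $H$ or lies in $[-B,B]$.

Hence $\sum_ia_i=\sigma$, and every subset sum has the form $iH+r$ with $|i|\le k$ and $|r|\le(k+1)B$. Round each $a_i$ up to a multiple $\ell_i$ of $\gamma$. Since $H$ is a multiple of $\gamma$, all subset sums of the $\ell_i$ lie in $\Lambda$. Their total is at most $\sigma+m\gamma\le\sigma+\eta B/2$, which proves the claim.

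By Lemma 11 and the two claims, we find a selection with $\hat c(\mu)\le\sigma+\eta B/2<3B$. None of its pieces has clipped cost $H$, as otherwise $\hat c(\mu)\ge H-(\nu-1)B=3B$. Thus
$$c(\mu)\le\hat c(\mu)\le\sigma+\eta B/2.$$
If $\sigma\ne0$, this is at most $\sigma+\eta|\sigma|$. If $\sigma=0$, integrality gives $c(\mu)=0$. We return the selection of least true cost found over all values of $B$ and all patterns. ∎

### 5.3 Decomposing the Graph into Flowers

The 2-approximation for tree-cut width of Kim et al. [11] takes $2^{O(k^2\log k)}n^2$ time, which exceeds our target. We therefore use a tree-cut decomposition only in the analysis.

Let $G$ be connected and $k\ge2$. Call two vertices equivalent if no cut with at most $k$ edges separates them. The resulting *classes* can be computed by maximum flows. In a decomposition of width at most $k$, each class lies in one bag and so has at most $k$ vertices.

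A *region* is a nonempty set $W$ with $G[W]$ connected and $|\delta(W)|\le2$. It is a union of classes. Fix a region $W$. For a class $Q\subseteq W$, let $S_Q$ be the flower with center $Q$ whose petals are the components $C$ of $G-Q$ with
$$C\subseteq W,\qquad |\delta(C)|\le2,\qquad |C|<|W|/2 .$$
Each petal is again a region.

**Lemma 13.** *The inclusion-maximal flowers $S_Q$ partition $W$.*

*Proof.* The flowers cover $W$. We show that for classes $Q\ne Q'$ they are nested or disjoint.

Suppose that $Q'$ meets a petal $C$ of $S_Q$. Then $Q'\subseteq C$. Deleting $\delta(C)$ does not separate any two vertices of $Q$, and every other component of $G-Q$ has a neighbor in $Q$. So $G-C$ is connected. It thus lies in one component of $G-Q'$, which has more than $|W|/2$ vertices and is not a petal. Hence $S_{Q'}\subseteq C$. The case that $Q$ meets a petal of $S_{Q'}$ is symmetric.

In the remaining case, suppose that petals $C$ of $S_Q$ and $C'$ of $S_{Q'}$ intersect. Together with a neighbor in $Q$, the set $C$ is connected and avoids $Q'$. This neighbor then lies in $C'$, a contradiction. ∎

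Let $\Gamma_W$ be the graph whose vertices are the edges of $G$ that leave a maximal flower. Two of them are adjacent if they leave the same maximal flower.

**Lemma 14.** *If $\mathrm{tcw}(G)\le k$, then $\Gamma_W$ has treewidth less than $7k^2$.*

*Proof.* Take a decomposition of width at most $k$ as in Lemma 1, with tree $T$. Place each vertex $\{v,v'\}$ of $\Gamma_W$ at all nodes on the path of $T$ between the bags containing $v$ and $v'$. Every edge leaving $S_Q$ has an endpoint in $Q$, and $Q$ lies in one bag. So this is a tree decomposition of $\Gamma_W$.

We count the edges placed at a node $t$. At most $(2k+2)k$ of them leave $Y_t$ or leave $Y_c$ for a heavy child $c$. At most $\binom k2$ lie inside $X_t$. Every other one belongs to $\delta(D)$ for a component $D$ of $G[Y_c]$, where $c$ is a light child. These sets $D$ are disjoint and satisfy $|\delta(D)|\le2$ and $N(D)\subseteq X_t$.

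*Case 1: $D$ has neighbors in two classes.* The classes in $X_t$ can be pairwise separated by at most $k-1$ cuts of at most $k$ edges each, obtained by repeatedly separating two classes not yet separated. Each such $D$ carries a path between two classes. These paths are edge-disjoint, and each crosses one of the cuts. So there are at most $k(k-1)$ such sets, contributing at most $2k(k-1)$ edges.

*Case 2: $N(D)$ lies in one class $Q$.* Then $D$ is a component of $G-Q$. Suppose that it contributes an edge $e\notin\delta(W)$. This edge joins two maximal flowers. So $S_Q$ is maximal, and $D$ meets $W$ but is not a petal of $S_Q$. Thus either $D\subseteq W$ and $|D|\ge|W|/2$, or $G[D]$ contains an edge of $\delta(W)$. Each alternative holds for at most two sets $D$. Including $\delta(W)$, this case contributes at most ten edges.

The total is at most $(2k+2)k+\binom k2+2k(k-1)+10\le7k^2$. ∎

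**Theorem 15.** *Given an instance $I$ of Weighted-SRTI and $\varepsilon\in(0,1]$, one can find a matching of cost at most $\mathrm{OPT}+\varepsilon|\mathrm{OPT}|$, or decide that $\mathrm{OPT}=\infty$, in time*
$$2^{O(k^2)}\,\varepsilon^{-O(k)}\,|I|^{O(1)},\qquad k=\mathrm{tcw}(G).$$

*Proof.* We treat the components of $G$ separately. Try $k=2,3,\dots$, and reject $k$ if some class has more than $k$ vertices. Put $\eta=\varepsilon/(2\lfloor\log n\rfloor+2)$. Starting with $W=V$, compute a table for a region $W$ as follows.

1. Compute the maximal flowers and $\Gamma_W$. Korhonen's algorithm [12] takes $2^{O(k^2)}n^{O(1)}$ time to find a tree decomposition of $\Gamma_W$ of width $O(k^2)$ or to certify that the treewidth exceeds $7k^2$. In the latter case, reject $k$.
2. Recursively compute tables for the petals of the maximal flowers.
3. Compute a table for each maximal flower $S$ by Lemma 12. It has $3^{O(k^2)}$ entries, since $\delta(S)$ is a clique of $\Gamma_W$.
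4. For each assignment of labels to $\delta(W)$, label the other vertices of $\Gamma_W$ so as to minimize the sum of the stored costs of the maximal flowers. Each summand depends on a clique of $\Gamma_W$. So standard dynamic programming on the tree decomposition does this exactly in $3^{O(k^2)}|I|^{O(1)}$ time.

By Lemma 14, no $k\ge\max\{2,\mathrm{tcw}(G)\}$ is rejected. Petals have less than half the size of their region. By induction, a region with fewer than $2^d$ vertices therefore receives a $2\eta d$-table. In particular, $V$ receives an $\varepsilon$-table, and Observation 10 yields the matching.

The regions at each recursion depth are disjoint, so there are $O(n\log n)$ calls. Each takes $2^{O(k^2)}(k\log n/\varepsilon)^{O(k)}|I|^{O(1)}$ time. The standard estimate $(\log n)^{O(k)}\le k^{O(k)}n^{O(1)}$ completes the proof. ∎

**Corollary 16.** *Let $k=\mathrm{tcw}(G)$. Max-SRTI can be approximated within a factor $1-\varepsilon$ in $2^{O(k^2)}\varepsilon^{-O(k)}n^{O(1)}$ time. It can be solved exactly in $2^{O(k^2)}(u+1)^{O(k)}n^{O(1)}$ time, where $u\le n$ is the number of agents left unmatched by an optimal solution.*

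*Proof.* The first statement is a special case of Theorem 15. For the second, let $\pi\equiv\infty$, let $w_v(\bot)=1$, and let all other costs be zero. Use $\varepsilon=1/(j+1)$ for $j=0,1,\dots$, until the algorithm reports that no stable matching exists or leaves at most $j$ agents unmatched. In the latter case $\varepsilon\,\mathrm{OPT}<1$, so the output is optimal. This happens at the latest for $j=u$. ∎

### 5.4 The Converse Reductions

We now show that the reductions of Sections 3 and 4 can be reversed.

**Theorem 17.** *Let $\phi$ be nondecreasing, with $\phi(q)\ge q\log q$ and $\phi(2q)=O(\phi(q))$. For each of SRTI-Existence, Perfect-SRTI, and Perfect-SMTI, the following are equivalent.*

1. *Given a tree-cut decomposition of width $k$, the problem can be solved in $2^{O(\phi(k))}n^{O(1)}$ time.*
2. *Crossword can be solved in $2^{O(\phi(q))}$ time.*

*The same equivalence holds for the bounds $2^{o(k^2)}n^{O(1)}$ and $2^{o(q^2)}$.*

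*Proof.* Theorem 6 shows that (1) implies (2). For the converse, we solve the problem in $k^{O(k)}n^{O(1)}$ time with an oracle for Crossword of order $4k+2$. The oracle also yields solutions, by fixing entries one at a time.

Each of the three problems is a case of Weighted-SRTI with $\pi\equiv\infty$ and all costs in $\{0,\infty\}$. So every $\alpha$-table is exact. Apply Lemma 1 and compute tables for the sets $Y_t$ bottom-up. Fix a node $t$ and one of the at most $3^k$ assignments $h$ on $\delta(Y_t)$.

Let $F$ be the set of edges between $X_t$ and the heavy children. Then $|F|\le k(2k+1)$. In a labeling of $Y_t$ of cost zero, we may give a non-matching edge of $F$ the label $x\in X_t$ whenever its endpoint $x$ does not desire it. This increases no charge. The labels on $F$ are then determined by two data for each $x\in X_t$: its matching edge in $F$, if any, and the number of edges of $F$ that it desires. We try these $k^{O(k)}$ possibilities.

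Light children without outgoing edges are checked by a table lookup. If $X_t\neq\emptyset$, the other light children form a flower with center $X_t$ whose outgoing edges are all labeled. Lemma 12 checks this flower in $k^{O(k)}n^{O(1)}$ time.

It remains to label the edges between heavy children so that all their table entries are zero. With two bits per label, this is a $(2k+1)$-network. Lemma 5 turns it into one oracle call. ∎

**Theorem 18.** *Max-SRTI can be solved in $f(k)n^{o(k)}$ time for some computable $f$, where $k=\mathrm{tcw}(G)$, if and only if Clique can be solved in $f'(K)N^{o(K)}$ time for some computable $f'$. A $(1-\varepsilon)$-approximation for Max-SRTI in $f(k)\varepsilon^{-o(k)}n^{O(1)}$ time would yield such algorithms.*

*Proof.* Theorem 9 gives the forward direction. The last statement follows by taking $\varepsilon=1/n$.

For the converse, run the algorithm of Theorem 15, but minimize $c(\mu)$ in Lemma 12 exactly, as follows. Split the center evenly into $g=\lceil k^{1/3}\rceil\ge2$ groups. Assign each piece to a pair of groups containing its owners. For each pair of groups, guess the total cost of its pieces, which is an integer between $-n$ and $0$. There are at most $(n+1)^{g^2}$ guesses.

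For each guess, form a $g$-partite graph whose vertices are the $n^{O(k/g)}$ selections of ports for single groups. Join two selections for different groups if they produce the guessed cost for that pair. The cliques of size $g$ are exactly the selections realizing the guess. For a computable $f''$, the total time is
$$f''(k)\,n^{O(g^2)}\,n^{O(k/g)\cdot o(g)}=f''(k)\,n^{o(k)}.\qquad∎$$

## 6 A Polynomial Kernel with Respect to Feedback Edge Number

We compress the instance into a small Boolean circuit and translate the circuit back with Lemma 4. The decision version of Max-SRTI asks for a stable matching with at most $\theta$ unmatched agents, where $\theta\le n$.

**Theorem 19.** *For the parameter feedback edge number $f$, Max-SRTI has a kernel with $O(f^2)$ agents and edges. SRTI-Existence and Perfect-SRTI have kernels with $O(f)$ agents and edges.*

*Proof.* Bredereck et al. [4] solve Max-SRTI in $3^fn^{O(1)}$ time, which is polynomial if $n\ge2^f$. So we use the folklore case distinction and assume $\log n<f$.

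Let $\pi\equiv\infty$, and let the costs count unmatched agents. If $S$ induces a tree, then any entry $\tau_S[h]$ can be computed in polynomial time. This is done bottom-up by trying all partners of each vertex, after which its children are independent. In this way we solve and remove all tree components of $G$, adjusting $\theta$.

Let $Z$ consist of the vertices of degree at least three in the 2-core of $G$, together with one vertex from each component of the 2-core that is a cycle. Then $|Z|\le2f$, and $Z$ cuts the 2-core into at most $3f$ paths, which may be closed. Each component of $G-Z$ is a tree with one or two outgoing edges.

For $x\in Z$, let $S_x$ consist of $x$ and the adjacent components with one outgoing edge. The sets $S_x$ and the components with two outgoing edges partition $V$ into $O(f)$ trees. At most $6f$ edges run between these parts. The circuit has two input bits for the label of each such edge.

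A component with two outgoing edges has nine table entries and needs $O(1)$ gates to identify the applicable one.

Now consider $S_x$ and let $d=|\delta(S_x)|$. For $e\in\delta(x)\cup\{\bot\}$, compute the least cost $\kappa(e)$ of a labeling of $S_x$ in which $e_x=e$ and no edge of $\delta(S_x)$ has label $x$. Then $\tau_{S_x}[h]$ is the minimum of $\kappa(e)$ over all $e$ such that

- the edges with label $\parallel$ under $h$ are exactly those in $\{e\}\cap\delta(S_x)$, and
- $\mathrm{rk}_x(e)\le\mathrm{rk}_x(e')$ whenever $h(e')=x$.

The choices $e\notin\delta(S_x)$ fall into at most $d+1$ groups, according to which edges of $\delta(S_x)$ have smaller rank. We keep only a cheapest choice from each group. Sort the at most $2d+1$ remaining choices by rank and give each an input bit. Using prefix disjunctions, $O(d)$ gates check that exactly one is chosen and that it meets both conditions.

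So far the circuit has $O(f)$ gates. For SRTI-Existence we forbid all entries and choices of infinite cost, and for Perfect-SRTI all those of nonzero cost.

For Max-SRTI, we forbid infinite costs, add up the $O(f)$ applicable costs, and compare the sum with $\theta$. The costs are at most $n$, so this takes $O(f\log n)=O(f^2)$ gates.

Finally, convert the circuit into an equisatisfiable formula $\varphi$ of linear size with at most three literals per clause, and output $I^+(\varphi)$. For Max-SRTI, set the threshold to zero. By Lemma 4, the output is equivalent to the input. Its number of agents and edges is linear in the size of $\varphi$. ∎

## 7 Conclusion

For the parameter tree-cut width, weighted stable roommates problems admit an approximation scheme running in $2^{O(k^2)}\varepsilon^{-O(k)}|I|^{O(1)}$ time. Lowering the order of the first exponent would give a faster algorithm for Crossword, and lowering the second would give one for Clique.

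We do not determine the complexity of Crossword itself. From FPT ≠ W[1] alone we exclude only the factor $2^{O(k)}$. For the range from $2^{O(k\log k)}$ to $2^{O(k^2)}$, our result is the equivalence in Theorem 17. It also remains open whether Max-SRTI has a kernel with linearly many agents in the feedback edge number.
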